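# Self-Force on a Scalar Charge in Circular Orbit near the Light Ring of a Schwarzschild or Kerr Black Hole

Claude

*Autonomous unpublished manuscript*

**Abstract**

Analytic knowledge of the self-force on a scalar charge $q$ in circular geodesic motion around a black hole of mass $M$ comes mainly from post-Newtonian series, which fail as the orbit approaches the light ring. We evaluate the self-field and all components of the self-force in this limit, for every spin $|a|<M$ and both senses of rotation, with controlled errors. For a Schwarzschild black hole, with $\delta=1-3M/r_0$, we find $\Phi^R\simeq-0.0252\,(q/M)\,\delta^{-1/2}$, $F_r\simeq0.00161\,(q/M)^2\delta^{-1/2}$ and $F_t\simeq0.000872\,(q/M)^2\delta^{-3/2}$. The coefficients are given exactly by one-dimensional integrals. The first formula rules out the $\delta^{-2}$ growth suggested by an earlier fit. The radial force at the light ring is repulsive below a unique spin $a_*\approx0.28M$ and attractive above it.

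## I. Introduction

Waveforms for binaries of extreme mass ratio require the self-force on a particle moving in the strong field of a black hole. A scalar charge in circular orbit is the standard model of this problem, since its field needs regularization but no choice of gauge.

Nakano, Mino and Sasaki [1] evaluated the force on such a charge in Schwarzschild spacetime to the third post-Newtonian (3PN) order. Hikida et al. [2] carried the part that needs regularization to 18PN order. Bini, Carvalho and Geralico [3] gave the complete force through 5.5PN order. Numerical results exist for Schwarzschild [4] and Kerr [5] black holes, and the throat of a nearly extremal hole was studied in Ref. [6].

Circular geodesics extend from infinity down to the light ring. The PN series describe the outer end of this family, and no finite number of their terms determines the behavior at the inner end. For the self-field, a fit in Ref. [3] suggested growth like $(1-3M/r_0)^{-2}$, and the authors left the question open. Mode sums are difficult there because the number of important modes grows without bound, as Akcay et al. found in the gravitational case [7].

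More is known about the radiation. Its spectrum was obtained with parabolic cylinder functions in the work on geodesic synchrotron radiation [8], from which the exponent of the dissipative force can be inferred. Recently, Trestini, Gonzo and Leather [9] derived the leading divergence of the total gravitational flux in Schwarzschild spacetime and conjectured its extension to Kerr; see also Ref. [10]. Fluxes need no regularization, however, and do not give the conservative force.

Here we determine the regularized self-field and the complete self-force at the inner end, for any subextremal spin. To our knowledge, the conservative results are new even for $a=0$. There are two obstacles.

1. The subtraction of the singular field must be uniform in the distance to the light ring.
2. The parabolic approximation is not enough for the radial force. A symmetric barrier exerts no force at its top, so the cubic term of the potential and the displacement of the particle from the top both enter at leading order.

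Section II reduces the regularized force to sums over the azimuthal number $m$. Sections III and IV give uniform approximations to their terms. In Sec. V we perform the sums and obtain the result, Eqs. (5.6)–(5.8), which we discuss in Sec. VI. The estimates used along the way are proved in two appendices.

## II. Method of Regularization

We use Boyer–Lindquist coordinates with $M=1$ and $\Delta=r^2-2r+a^2$. The spin $|a|<1$ is fixed, and $a<0$ describes retrograde motion. The equatorial circular geodesic of radius $r_0$ has

$$
\Omega=\frac1{r_0^{3/2}+a},\qquad u^t=\frac1{\Omega r_0^{3/2}\sqrt\delta},\qquad \delta=1-\frac3{r_0}+\frac{2a}{r_0^{3/2}} . \tag{2.1}
$$

The light ring is the simple zero $r_p\in(1,4)$ of $\delta$, and

$$
a=\tfrac12\sqrt{r_p}\,(3-r_p),\qquad \Delta(r_p)=\tfrac14r_p(r_p-1)^2 . \tag{2.2}
$$

We study the limit $\delta\to0^+$. Positive constants $c,C$, and those implied by $O(\cdot)$, may depend on $a$. Unless stated otherwise, they do not depend on $\delta$ or on the mode numbers.

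The retarded field obeys $\Box\Phi=-4\pi\rho$, where $\rho$ is the density of the point charge. The self-force is $F_\alpha=q\nabla_\alpha\Phi^R$, where $\Phi^R=\Phi-\Phi^S$ is the Detweiler–Whiting regular field [11]. By symmetry, $F_\theta=0$ and $F_t=-\Omega F_\phi$.

Introduce

$$
\varphi=\phi-\Omega t,\qquad x=\theta-\frac\pi2,\qquad y=\int_{r_0}^r\frac{dr}{\sqrt\Delta},\qquad P=\Omega(r^2+a^2)-a ,
$$

and the potential

$$
U=(1-a\Omega)^2-\frac{P^2}\Delta=\frac{r^2}{\Delta}\left[\frac1{(u^t)^2}-\Omega^2\,\frac{(r-r_0)^2(r+2r_0)}r\right]. \tag{2.3}
$$

The second form follows from Eq. (2.1). The value $U_0=U(r_0)$ is positive and of order $\delta$.

Write $\Phi=(2q/u^t)\sum_m\Phi_m e^{im\varphi}$, with $\Phi_{-m}=\overline{\Phi_m}$. For $m\ge1$, separation of variables gives

$$
\Phi_m=\frac{1}{[\Delta(r)\Delta(r_0)]^{1/4}\sqrt{\cos x}}\sum_jS_j(x)S_j(0)\,g(y,0;\lambda_j). \tag{2.4}
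$$

Here $\lambda_j$ and $S_j$ are the eigenvalues and normalized eigenfunctions of

$$
H_m=-\partial_x^2+(m^2-\tfrac14)\tan^2x-m^2a^2\Omega^2\sin^2x \tag{2.5}
$$

on $|x|<\pi/2$, and $g$ is the Green function of $-\partial_y^2+Q$, where

$$
Q=\lambda+m^2U-\frac{(r-1)^2}{4\Delta}. \tag{2.6}
$$

Since $|a\Omega|<1/2$, the potential in Eq. (2.5) is at least $m^2x^2/2$. Hence $\lambda_j\ge m/\sqrt2$.

Let $w_+$ be the solution of $w''=Qw$ that is outgoing at infinity, and $w_-$ the solution that is ingoing at the horizon. With $Y_\pm=w_\pm'/w_\pm$, the diagonal $G(y)=g(y,y)$ satisfies

$$
G=\frac1{Y_--Y_+},\qquad G'=(Y_++Y_-)\,G. \tag{2.7}
$$

The two one-sided derivatives of $g(y,0)$ at $y=0$ have mean $G'/2$. Their difference is $-1$, and it contributes to the mode sum only a delta function in $x$. For $r=r_0$ and $x\neq0$ we therefore have

$$
\Phi_m=D_m,\qquad\partial_r\Phi_m=\tfrac12\partial_rD_m,\qquad D_m=\frac1{\sqrt{\Delta\cos x}}\sum_jS_j(x)S_j(0)\,G(y;\lambda_j).
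$$

Radial derivatives are always taken at fixed orbit. The sums converge as distributions in $x$, by the polynomial bounds of Appendix A.

To isolate the singularity at $x=0$, we subtract from $G$ the function

$$
G_0=\frac1{2\sqrt{\lambda+m^2U}}=\frac1\pi\int_0^\infty\frac{dp}{\lambda+m^2U+p^2}.
$$

With $\gamma_m(\mu)=\sum_jS_j(0)^2/(\lambda_j+\mu)$, define

$$
b_m=\sum_jS_j(0)^2(G-G_0)+\frac1\pi\int_0^\infty dp\left[\gamma_m(m^2U+p^2)-\frac1{2\sqrt{m^2U+p^2}}\right]. \tag{2.8}
$$

At fixed $m$, the difference $G-G_0$ and its radial derivative are $O(\lambda^{-3/2})$ (Sec. III). The kernel of $(H_m+\mu)^{-1}$ differs from $e^{-\sqrt\mu|x|}/(2\sqrt\mu)$ by $O(\mu^{-3/2})$ (Appendix B). The latter free kernel integrates over $p$ to a Bessel function. Thus, as $x\to0$,

$$
D_m=\Delta^{-1/2}\left[\frac1{2\pi}K_0\big(m\sqrt U|x|\big)+b_m\right]+o(1),
$$

and this relation may be differentiated once in $r$.

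For $m=0$, the field equation is the flat Laplace equation in prolate spheroidal coordinates, with a ring as the source. The potential of the ring gives

$$
D_0=\frac1{2\pi\sqrt\Delta}\ln\frac{8\sqrt\Delta}{(r-1)|x|}+o(1).
$$

Now add to every $D_m$ the same quantity $(2\pi\sqrt\Delta)^{-1}[\ln(\sqrt U|x|/2)+\gamma_E]$, where $\gamma_E$ is Euler's constant, and let $x\to0$. The limits are

$$
A_m=\Delta^{-1/2}\Big(b_m-\frac{\ln m}{2\pi}\Big)\quad(m\ge1),\qquad A_0,\ \partial_rA_0=O(\ln\delta).
$$

For $\partial_rA_0$ we used that $\partial_r\ln U$ is bounded at $r_0$, by Eq. (2.3).

Multiplication by $1-\cos\varphi$ removes an $m$-independent term from a Fourier series. It also makes $\Phi$ and $\partial_r\Phi$ bounded near the particle, so that their Fourier coefficients converge as $x\to0$. On the orbital circle with $\varphi\ne0$, it follows that

$$
\Phi=\frac{2q}{u^t}\sum_mA_me^{im\varphi},\qquad\partial_r\Phi=\frac q{u^t}\sum_m\partial_rA_m\,e^{im\varphi}. \tag{2.9}
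$$

We need one published fact about the singular field [12]. In terms of the coordinate displacement $X$ from the particle, it has the differentiable expansion

$$
\Phi^S=q\left[s^{-1}+\mathcal P_3\,s^{-3}+\mathcal P_6\,s^{-5}+O(X^2)\right].
$$

Here $s^2=(g_{\alpha\beta}+u_\alpha u_\beta)X^\alpha X^\beta$, and $\mathcal P_n$ is a homogeneous polynomial in $X$ of degree $n$. On the orbital circle, the parts of $\Phi^S$ and $\partial_\alpha\Phi^S$ that are even in $\varphi$ are therefore of the form ${\rm const}/|\varphi|+o(1)$. So $\Phi^R$ and $\partial_\alpha\Phi^R$ are the constant terms in the even parts of $\Phi$ and $\partial_\alpha\Phi$.

For $\varphi\ne0$, the digamma function satisfies $\sum_m\psi(|m|+\frac12)e^{im\varphi}=-\pi/(2|\sin\frac\varphi2|)$. Also $\psi(m+\frac12)-\ln m=O(m^{-2})$. The terms $\ln m$ in Eq. (2.9) thus give a multiple of $1/|\varphi|$ and a bounded constant. We conclude that

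$$
\begin{aligned}
\Phi^R&=\frac{4q}{u^t}\Big[\sum_{m\ge1}\Delta^{-1/2}\,{\rm Re}\,b_m+O(\ln\delta)\Big],\\
F_r&=\frac{2q^2}{u^t}\Big[\sum_{m\ge1}\partial_r\big(\Delta^{-1/2}\,{\rm Re}\,b_m\big)+O(\ln\delta)\Big],\\
F_\phi&=-\frac{4q^2}{u^t}\,\Delta^{-1/2}\sum_{m\ge1}m\,{\rm Im}\,b_m .
\end{aligned}\tag{2.10}
$$

All three sums converge absolutely, by Sec. IV. This is a form of $m$-mode regularization [13] that needs no explicit regularization parameters.

## III. Expansion of the Radial Green Function

Define

$$
k=\sqrt{1-a^2\Omega^2},\qquad E=\lambda+m^2U_0,\qquad\alpha=\frac E{2mk},\qquad\xi=\frac{mU_0}{2k}. \tag{3.1}
$$

All modes have $E\ge c(m+m^2\delta)$, and hence $\alpha\ge c(1+\xi)$.

In Eq. (2.3) we insert $r-r_0=\sqrt{\Delta(r_0)}\,y+\frac12(r_0-1)y^2+O(y^3)$ and use the identity $3\Omega^2r_0^2=k^2-(u^t)^{-2}$. The $y$-derivatives at the particle are

$$
U'=-U_0[\eta+O(\delta)],\qquad U''=-2k^2+O(\delta),\qquad U'''=6k^2\varepsilon+O(\delta), \tag{3.2}
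$$

where, by Eq. (2.2),

$$
\eta=\Big[\frac{2(r-1)}{\sqrt\Delta}-\frac{2\sqrt\Delta}r\Big]_{r_p}=\frac{5-r_p}{\sqrt{r_p}},\qquad
\varepsilon=\Big[\frac{r-1}{\sqrt\Delta}-\frac{4\sqrt\Delta}{3r}\Big]_{r_p}=\frac{2(4-r_p)}{3\sqrt{r_p}} . \tag{3.3}
$$

The constant $\eta$ measures the displacement of the particle from the top of the barrier, and $\varepsilon$ measures the asymmetry of the barrier.

The model operator is $-\partial_z^2+2\alpha-z^2$. Let $\Gamma$ be the ray $\arg\sigma=-\pi/3$, and put

$$
T=\tanh\frac\sigma2,\qquad\kappa=\frac i2(2\pi i\sinh\sigma)^{-1/2},\qquad\kappa_0=\frac i2(2\pi i\sigma)^{-1/2}.
$$

Square roots are continued from their principal values near $\sigma=0$. By Mehler's formula, the outgoing Green function of the model has the diagonal $\int_\Gamma\kappa\,e^{-i\alpha\sigma+iz^2T}d\sigma$. Subtracting $\frac12(2\alpha-Z)^{-1/2}$, where $Z=z^2$, leaves

$$
\mathcal R(Z,\alpha)=\int_\Gamma e^{-i\alpha\sigma}\left[\kappa\,e^{iZT}-\kappa_0\,e^{iZ\sigma/2}\right]d\sigma . \tag{3.4}
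$$

We set $R_0=\mathcal R(0,\alpha)$, $R_2=2\partial_Z\mathcal R(0,\alpha)$ and

$$
R_1=\frac\varepsilon3R_0+\Big(\eta\xi-\frac23\varepsilon\alpha\Big)R_2 . \tag{3.5}
$$

These functions are analytic for $|\arg\alpha|\le\pi/4$. In this sector, Watson's lemma gives asymptotic series with real coefficients, beginning with

$$
R_0=\tfrac18(2\alpha)^{-5/2}+O(\alpha^{-9/2}),\qquad R_2=\tfrac54(2\alpha)^{-7/2}+O(\alpha^{-11/2}). \tag{3.6}
$$

In Appendix A we prove that, at the particle and uniformly over all modes with $m\geq1$,

$$
\begin{aligned}
G-G_0&=(mk)^{-1/2}R_0+O(E^{-3/2}),\\
\partial_y(G-G_0)&=(mk)^{-1/2}R_1+O(E^{-3/2}),\\
{\rm Im}\,G&=(mk)^{-1/2}\,{\rm Im}\,R_0+O(E^{-3/2}\alpha^{-2}).
\end{aligned}\tag{3.7}
$$

An integration by parts gives $2\alpha R_2=\int_\Gamma e^{-i\alpha\sigma}[(1-3T^2)\kappa-\kappa_0]\,d\sigma$. Equation (3.5) then becomes

$$
R_1=\int_\Gamma e^{-i\alpha\sigma}\left[\kappa\,(\varepsilon T^2+2i\eta\xi T)-i\eta\xi\sigma\kappa_0\right]d\sigma . \tag{3.8}
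$$

## IV. Summation over the Angular Modes

Let $\gamma_m^0$ be the analogue of $\gamma_m$ for the oscillator $-\partial_x^2+m^2k^2x^2$ on the line. In Appendix B we prove that, for $|\arg\mu|\le3\pi/4$,

$$
|\gamma_m(\mu)|\le C(|\mu|+m)^{-1/2},\qquad|\gamma_m(\mu)-\gamma^0_m(\mu)|\le C(|\mu|+m)^{-3/2}. \tag{4.1}
$$

The first bound implies $\sum_{\lambda_j\le L}S_j(0)^2\le C\sqrt L$. When inserted in Eq. (2.8), the errors in the first two lines of Eq. (3.7) therefore sum to $O(m^{-1}(1+\xi)^{-1})$. The error in the third line sums to $O(m^{-1}(1+\xi)^{-3})$.

We next show that replacing $H_m$ by the oscillator costs errors of the same sizes. For the integral in Eq. (2.8) this follows directly from Eq. (4.1). For its radial derivative we also use Cauchy's estimate in $\mu$.

For the sum, let $f(\lambda)$ be $(mk)^{-1/2}R_0$ or $(mk)^{-1/2}R_1$. Then $\sum_jS_j(0)^2f(\lambda_j)$ is the Cauchy integral of $f(\lambda)\gamma_m(-\lambda)$ along the rays

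$$
\lambda=-\tfrac12m^2U_0+se^{\pm i\pi/4},\qquad s\ge0 .
$$

On these rays $|\arg\alpha|\le\pi/4$ and $\xi\le2|\alpha|$. Equation (3.4) gives $|R_0|+|\alpha R_2|\le C|\alpha|^{-1/2}$, so $|f|\le C(s+m^2U_0)^{-1/2}$. The replacement error is at most

$$
C\int_0^\infty\frac{ds}{(s+m^2U_0)^{1/2}(s+m^2U_0+m)^{3/2}}\le\frac C{m(1+\xi)} .
$$

The analytic continuation of ${\rm Im}\,R_0$ is $[R_0(\alpha)-\overline{R_0(\bar\alpha)}]/2i$. It decays faster than any power in the sector, because the asymptotic series of $R_0$ is real. The same integral therefore gives $O(m^{-1}(1+\xi)^{-3})$ for the imaginary part.

For the oscillator, Mehler's formula reads

$$
\sum_jS_j(0)^2e^{-i\sigma\lambda_j/2mk}=\sqrt{mk}\,(2\pi i\sin\sigma)^{-1/2}.
$$

The two terms of Eq. (2.8) thus become

$$
\int_\Gamma e^{-i\xi\sigma}\frac{\kappa-\kappa_0}{\sqrt{2\pi i\sin\sigma}}\,d\sigma,\qquad
\int_\Gamma e^{-i\xi\sigma}\kappa_0\left[\frac1{\sqrt{2\pi i\sin\sigma}}-\frac1{\sqrt{2\pi i\sigma}}\right]d\sigma .
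$$

For $\partial_yb_m$, the factor $\kappa-\kappa_0$ in the first term is replaced by the bracket in Eq. (3.8). By Eq. (3.2), the second integrand acquires the factor $i\eta\xi\sigma$. This last step has an error $O(\delta(1+\xi)^{-2})$, which lies within the bounds above.

The terms containing both $\kappa_0$ and $\sin\sigma$ cancel. With

$$
\mathcal K(\sigma)=(\sin\sigma\,\sinh\sigma)^{-1/2},
$$

we obtain

$$
\begin{gathered}
b_m=\beta_0(\xi)+O\Big(\frac1{m(1+\xi)}\Big),\qquad
\partial_yb_m=\beta_1(\xi)+O\Big(\frac1{m(1+\xi)}\Big),\\
{\rm Im}\,b_m={\rm Im}\,\beta_0(\xi)+O\Big(\frac1{m(1+\xi)^3}\Big),
\end{gathered}\tag{4.2}
$$

where

$$
\begin{aligned}
\beta_0(\xi)&=\frac1{4\pi}\int_\Gamma e^{-i\xi\sigma}\Big[\mathcal K-\frac1\sigma\Big]d\sigma,\\
\beta_1(\xi)&=\frac1{4\pi}\int_\Gamma e^{-i\xi\sigma}\Big[\mathcal K\,(\varepsilon T^2+2i\eta\xi T)-i\eta\xi\Big]d\sigma .
\end{aligned}\tag{4.3}
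$$

Near the origin $\mathcal K=1/\sigma+O(\sigma^3)$, and along $\Gamma$ it decays exponentially. Hence $\beta_0=O(\xi^{-4})$ and $\beta_1=O(\xi^{-2})$ at large $\xi$. Both are $O(\ln\xi)$ at small $\xi$, and both have derivatives bounded by $C\xi^{-1}(1+\xi)^{-2}$.

## V. Extraction of the Scalar Self-Force

The sums in Eq. (2.10) are now Riemann sums in $\xi$, with step $\xi_1=U_0/2k$ of order $\delta$. The bounds just stated control their difference from the corresponding integrals. Including the errors in Eq. (4.2), we get

$$
\begin{gathered}
\sum_{m\ge1}b_m=\frac1{\xi_1}\int_0^\infty\beta_0\,d\xi+O(\ln\delta),\qquad
\sum_{m\ge1}\partial_yb_m=\frac1{\xi_1}\int_0^\infty\beta_1\,d\xi+O(\ln\delta),\\
\sum_{m\ge1}m\,{\rm Im}\,b_m=\frac1{\xi_1^2}\int_0^\infty\xi\,{\rm Im}\,\beta_0\,d\xi+O(\delta^{-1}).
\end{gathered}\tag{5.1}
$$

The double integrals converge absolutely. Integration over $\xi$ replaces $e^{-i\xi\sigma}$ by $1/(i\sigma)$ and $\xi e^{-i\xi\sigma}$ by $-1/\sigma^2$.

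We then turn $\Gamma$ onto the real axis from below. The arcs $|\sigma|=(n+\frac12)\pi$ contribute nothing as $n\to\infty$, and the singularities at $\sigma=n\pi$ are integrable. On $n\pi<\sigma<(n+1)\pi$ we have $\mathcal K=(-i)^n|\mathcal K|$, while the subtracted terms are real. Only the intervals with odd $n$ therefore enter Eq. (2.10). Define

$$
\langle f\rangle=\sum_{n=0}^\infty(-1)^n\int_{(2n+1)\pi}^{(2n+2)\pi}\frac{f(\sigma)\,d\sigma}{\sqrt{|\sin\sigma|\sinh\sigma}} . \tag{5.2}
$$

Then

$$
\begin{gathered}
{\rm Re}\int_0^\infty\beta_0\,d\xi=-\frac{\langle\sigma^{-1}\rangle}{4\pi},\qquad
{\rm Im}\int_0^\infty\xi\beta_0\,d\xi=\frac{\langle\sigma^{-2}\rangle}{4\pi},\\
{\rm Re}\int_0^\infty\beta_1\,d\xi=-\frac1{4\pi}\Big\langle\frac{\varepsilon T^2}\sigma+\frac{2\eta T}{\sigma^2}\Big\rangle .
\end{gathered}\tag{5.3}
$$

For the radial force we use

$$
\partial_r(\Delta^{-1/2}b_m)=\Delta^{-1}\left\{\partial_yb_m-\big[2r_p^{-1/2}+O(\delta)\big]b_m\right\}.
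$$

By Eq. (3.3), the resulting combination is

$$
\varepsilon T^2+\frac{2\eta T}\sigma-\frac2{\sqrt{r_p}}=\frac{(3-r_p)f_2-(r_p-1)f_1}{\sqrt{r_p}},
$$

where

$$
f_1=1-\frac{2T}\sigma-\frac{T^2}3,\qquad f_2=\frac{4T}\sigma+T^2-1 .
$$

The result thus involves four numbers that do not depend on the spin:

$$
I_1=\langle\sigma^{-1}\rangle,\qquad I_2=\langle\sigma^{-2}\rangle,\qquad J_1=\langle f_1/\sigma\rangle,\qquad J_2=\langle f_2/\sigma\rangle . \tag{5.4}
$$

We now restore $M$ and introduce

$$
\varpi=\frac{\sqrt3\,(r_p-M)}{2r_p^2\sqrt\delta},\qquad \delta=1-\frac{3M}{r_0}+\frac{2aM^{1/2}}{r_0^{3/2}} . \tag{5.5}
$$

To leading order, $\varpi$ is the vertical epicyclic frequency measured in proper time. Up to factors $1+O(\delta)$, Eqs. (2.1)–(2.3) give $1/\xi_1=2\varpi\sqrt\Delta\,u^t$ and $\Omega\sqrt\Delta\,u^t=r_p\varpi/\sqrt3$. Inserting Eqs. (5.1) and (5.3) into Eq. (2.10), we arrive at our result.

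**For every fixed $|a|<M$, as the circular geodesic approaches the light ring,**

$$
\Phi^R=-\frac{2I_1}\pi\,q\,\varpi+O(\delta^{1/2}\ln\delta), \tag{5.6}
$$

$$
F_r=\frac{2q^2\varpi}{\pi r_p}\left[J_1-\frac{3M-r_p}{r_p-M}\,J_2\right]+O(\delta^{1/2}\ln\delta), \tag{5.7}
$$

$$
F_t=-\Omega F_\phi=\frac{4I_2}{\sqrt3\,\pi}\,q^2r_p\varpi^3+O(\delta^{-1/2}). \tag{5.8}
$$

All four constants are positive. For $\sigma\ge\pi$ we have $2T/\sigma<0.585$, and so $0.08<f_1<1$. Also, $\sigma f_2/4=T[1-\sigma/(2\sinh\sigma)]$ lies between $1/2$ and $1$. The shift $\sigma\to\sigma+2\pi$ multiplies the weight in Eq. (5.2) by less than $e^{-\pi}<0.05$. Each of the four series is therefore alternating, with decreasing terms and a positive first term.

It follows that the self-field is negative near the light ring for every spin. The ratio $(3M-r_p)/(r_p-M)$ increases with $a$, vanishes at $a=0$ and diverges as $a\to M$. The leading radial force thus changes sign at exactly one spin $a_*\in(0,M)$, determined by

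$$
\frac{r_p(a_*)}M=\frac{J_1+3J_2}{J_1+J_2}. \tag{5.9}
$$

It is repulsive for $a<a_*$ and attractive for $a>a_*$.

The integrals can be evaluated by hand with four or five Gauss–Chebyshev points per interval. This gives the following approximate values, on which none of the preceding arguments depends:

$$
I_1\approx0.2059,\quad I_2\approx0.0555,\quad J_1\approx0.0394,\quad J_2\approx0.1889,\quad a_*\approx0.28M .
$$

For a Schwarzschild black hole, the leading terms reduce to

$$
\Phi^R\simeq-\frac{2I_1}{3\sqrt3\,\pi}\frac q{M\sqrt\delta},\qquad
F_r\simeq\frac{2J_1}{9\sqrt3\,\pi}\frac{q^2}{M^2\sqrt\delta},\qquad
F_t\simeq\frac{4I_2}{81\pi}\frac{q^2}{M^2\delta^{3/2}} . \tag{5.10}
$$

The table compares these limits with the innermost values published in Table I of Ref. [4], rescaled with $q=M=1$.

| $r_0$ | $\delta$ | $-r_0^3\sqrt\delta\,\Phi^R$ | $r_0^5\sqrt\delta\,F_r$ | Source |
|---|---|---|---|---|
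| 6 | 0.50 | 0.833 | 0.922 | Ref. [4] |
| 5 | 0.40 | 0.809 | 0.820 | Ref. [4] |
| 4 | 0.25 | 0.768 | 0.667 | Ref. [4] |
| 3 | 0 | 0.681 | 0.391 | Eq. (5.10) |

Linear extrapolation in $\delta$ from $r_0=5$ and $4$ gives $0.70$ and $0.41$. The published data are thus consistent with Eq. (5.10), which contains no fitted parameter.

## VI. Conclusion

We have determined the leading behavior of the scalar self-field and self-force at the light ring of any subextremal Kerr black hole. The self-field grows like $\delta^{-1/2}$, which settles the question left open in Ref. [3]. The radial force grows at the same rate, except at the spin $a_*$, where it tends to zero. The dissipative components grow like $\delta^{-3/2}$.

The integrals have a geometric interpretation, which the derivation does not use. The function $\sigma\mathcal K$ is the square root of the van Vleck determinant in the plane-wave limit along the light ring. Its phases $(-i)^n$ reproduce the fourfold change of the retarded Green function at caustics [14]. In this picture, the leading force comes entirely from the part of the past worldline that lies beyond the first caustic.

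Our result complements the PN series and does not raise their order. It is of first order in the self-interaction, and the error estimates are not uniform as $|a|\to M$. We have not computed the coefficients of the subleading terms. Inclined orbits and the gravitational case are natural next problems.

## Appendix A: Radial Green Function

We prove Eq. (3.7), starting with two properties of the potential.

First, $P>0$ for $r\ge r_+$, where $r_+$ is the horizon radius. At $\delta=0$, Eq. (2.3) gives

$$
P^2=\Delta(1-a\Omega)^2+\Omega^2r(r-r_0)^2(r+2r_0)>0 .
$$

Since $P$ is increasing and is positive at large $r$, we have $P(r_+)>0$. This persists for small $\delta$. The modes are therefore not superradiant, and flux conservation gives ${\rm Im}\,Y_+>0>{\rm Im}\,Y_-$.

Second, $Q$ has exactly one critical point, a maximum. The derivative $dQ/dr$ has the sign of $(1-a^2)/4-m^2PB$, where

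$$
B=\frac{2\Omega r\Delta}{r-1}-P=\Omega\Big[(r-1)^2-\frac{2(1-a^2)}{r-1}\Big]+{\rm const}.
$$

The function $B$ increases from $-P(r_+)$ to infinity, so $dQ/dr$ changes sign once.

If $E$ is bounded, so are $m$ and $\lambda$. By the first property and Eq. (2.7), $G$ and $G'$ are then continuous up to $\delta=0$, and Eq. (3.7) holds with a large constant. From now on $E$ is large. We treat $w_+$; the argument for $w_-$ is the same after $y\to-y$.

### 1. A polynomial bound

We show that there are constants $y_1,d>0$ such that

$$
|w_+(y)|+|w_+'(y)|\le E^{d}\,|w_+(0)|\qquad(0\le y\le y_1). \tag{A1}
$$

The argument uses a multiplier of Morawetz type. For a smooth nonincreasing cutoff $\chi\ge0$, put

$$
\mathcal F=|w'|^2-Q|w|^2+\chi\,{\rm Re}(\bar ww')-\tfrac12\chi'|w|^2 .
$$

Then

$$
\mathcal F'=\chi|w'|^2+\mathcal V|w|^2,\qquad\mathcal V=\chi Q-Q'-\tfrac12\chi'' .
$$

By Eq. (2.3), $U=U_0n(y)-W(y)$. Here $n$ is smooth with $n(0)=1$, and $W$ has a nondegenerate minimum $W(0)=0$. Hence

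$$
\mathcal V=\chi\lambda+m^2U_0(\chi n-n')+m^2(W'-\chi W)+O(1).
$$

Choose $A\ge1$ with $An-n'\ge1$ near $y=0$. Then choose $y_1$ so small that this inequality and $W'\ge2AW$ hold on $[0,2y_1]$. Let $\chi=A$ on $[0,y_1]$ and $\chi=0$ beyond $2y_1$.

On $[0,y_1]$ we have $\mathcal V\ge E/2$. For large $m$ and small $\delta$, we also have $\mathcal V\ge cm^2$ on $[y_1,2y_1]$, and $\mathcal V=-Q'\ge0$ beyond. For the finitely many remaining $m$, we extend the region $\chi=A$ past the maximum of $Q$. Then $\mathcal V\ge0$ because $\lambda$ is large.

In the tortoise coordinate $r_*$, the function $u=(r^2+a^2)^{1/2}\Delta^{-1/4}w$ obeys

$$
u_{r_*r_*}+[m^2\Omega^2+O(E^2/r^2)]\,u=0 .
$$

For the solution asymptotic to $e^{im\Omega r_*}$, the Volterra equation gives $|u|+|u_{r_*}|/m\le C$ at $r=E^2$. At that point, $\mathcal F$ is therefore at most a fixed power $E^{d'}$ times the conserved flux ${\rm Im}(\bar ww')=m\Omega$. For $w_-$ we use instead the point $r=r_++E^{-2}$, the frequency $mP(r_+)/(r_+^2+a^2)$ and a perturbation $O(E^2(r-r_+))$.

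The flux is at most $|w(0)w'(0)|$. Integrating $\mathcal F'$ gives

$$
|w'(0)|^2+\int_0^{y_1}(|w'|^2+|w|^2)\,dy\le CE|w(0)|^2+CE^{d'}|w(0)w'(0)| .
$$

The factor $|w'(0)|$ is absorbed on the left. The Sobolev inequality and $w''=Qw$ then give Eq. (A1).

Suppose now that $\tilde w''=\tilde Q\tilde w$, and normalize $w(0)=\tilde w(0)=1$. With $\tilde Y=\tilde w'/\tilde w$, we have

$$
Y(0)-\tilde Y(0)=(\tilde ww'-\tilde w'w)(b)-\int_0^b(Q-\tilde Q)\,w\tilde w\,dy . \tag{A2}
$$

Below we construct $\tilde w$ with errors smaller than any prescribed power of $1/E$. The polynomial loss in Eq. (A1) is then harmless.

### 2. Modes with $E\ge m^{3/2}$

Take $b=cE^{-1/6}$ with $c$ small. On $|y|\le b$, the potential $Q$ is comparable to $E$, and the ratios $q_i=Q^{(i)}/Q^{1+i/2}$ are $O(E^{-i/3})$.

The WKB series for $Y_\pm/\sqrt Q$ is a series of polynomials in the $q_i$. Give $q_i$ the weight $i$, and define $\tilde Y$ by truncating the series at a high weight. Then $\tilde Q-Q=O(E^{-N})$, with $N$ as large as we wish, and $\tilde w(y)\le e^{-c\sqrt E\,y}$. Equations (A1) and (A2) show that the WKB series is asymptotic to $Y_\pm(0)$ to all orders. The series is real, so ${\rm Im}\,G=O(E^{-N})$ for every $N$.

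The series for $\sqrt Q\,G$ contains only even weights, and that for $G'$ only odd weights. At the particle $q_1=O(E^{-1/2})$. Hence

$$
G-G_0=-\frac{Q''}{16E^{5/2}}+O(E^{-3/2}),\qquad
\partial_y(G-G_0)=-\frac{Q'''}{16E^{5/2}}+\frac{5Q'Q''}{16E^{7/2}}+O(E^{-3/2}).
$$

By Eq. (3.2) and $m^2\delta\le CE$, the main terms equal, to the same accuracy,

$$
\frac{(2\alpha)^{-5/2}}{8\sqrt{mk}},\qquad
\frac1{\sqrt{mk}}\Big[-\frac38\varepsilon(2\alpha)^{-5/2}+\frac54\eta\xi(2\alpha)^{-7/2}\Big].
$$

These agree with Eqs. (3.5) and (3.6). Since $\alpha\ge cE^{1/3}$, the remainders in Eq. (3.6) are negligible, and so is ${\rm Im}\,R_0$. This proves Eq. (3.7) in the present range.

### 3. Modes with $E\le m^{3/2}$

Here we use the method of comparison equations [15]. Let $y_*$ be the position of the maximum of $Q$. With $s=y-y_*$, write

$$
Q=m^2[h+v(s)],\qquad v=-k_*^2s^2[1-\varepsilon_*s+O(s^2)].
$$

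The height satisfies $c(\delta+1/m)\le h\le Cm^{-1/2}$. Equation (3.2) gives

$$
k_*=k+O(h),\quad\varepsilon_*=\varepsilon+O(h),\quad y_*=-\frac{\eta U_0}{2k^2}+O(h^2),\quad h=\frac E{m^2}+O(h^2).
$$

We seek a function $\zeta(s)$ and a number $\hat h$, as power series in $h$ and $m^{-2}$, such that

$$
\zeta'^2(\hat h-\zeta^2)-\frac{\{\zeta,s\}}{2m^2}=h+v, \tag{A3}
$$

where $\{\zeta,s\}$ is the Schwarzian derivative. At order zero, $\hat h=0$ and $(\zeta_0\zeta_0')^2=-v$. This has the smooth increasing solution

$$
\zeta_0=\sqrt{k_*}\,s\,[1-\varepsilon_*s/6+O(s^2)] .
$$

Each higher order has the form

$$
\hat h_i\zeta_0'^2-2\zeta_0\zeta_0'(\zeta_0\zeta_i)'=\text{a known smooth function}.
$$

Its value at $s=0$ fixes $\hat h_i$, and one integration from $s=0$ gives a smooth $\zeta_i$. At first order in $h$ the right side is $1$, so $\hat h_1=1/k_*$ and $\zeta_1(0)=-\varepsilon_*/(3k_*^{3/2})$.

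Truncate the series at a high order, and put $z=\sqrt m\,\zeta$ and $\hat\alpha=m\hat h/2$. At the particle,

$$
\begin{gathered}
\zeta'=\sqrt k\,[1+O(h)],\qquad\frac{\zeta''}{\zeta'}=-\frac\varepsilon3+O(h),\qquad\hat\alpha=\alpha[1+O(h)],\\
z=\frac{\eta\xi-2\varepsilon\alpha/3}{\sqrt{mk}}+O(\sqrt m\,h^2).
\end{gathered}\tag{A4}
$$

Let $\mathcal D$ solve $\mathcal D''=(2\hat\alpha-z^2)\mathcal D$ and be outgoing as $z\to+\infty$. The functions $\tilde w_\pm=\zeta'^{-1/2}\mathcal D(\pm z)$ have $\tilde Q-Q=O(m^{-N})$ on $|y|\le2y_1$, together with derivatives.

It remains to compare the boundary conditions. The regions $|y|\ge y_1$ are classically allowed. In the tortoise coordinate, the wave number divided by $m$ is bounded above and below there, and its derivatives are integrable. The Liouville–Green expansion of $w_+$ therefore holds uniformly to all orders [16]. The same is true of $\mathcal D$ for $\zeta\ge c$.

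On $[y_1,2y_1]$, both $Y_+$ and $\tilde Y_+$ thus equal $i\sqrt{-Q}+O(1)$, with all derivatives $O(m)$. Their Riccati equations give

$$
(Y_++\tilde Y_+)(Y_+-\tilde Y_+)=-(Y_+-\tilde Y_+)'+O(m^{-N}).
$$

By iteration, $Y_+-\tilde Y_+=O(m^{-N})$ on this interval.

The proof of Eq. (A1) also applies to $\tilde w_+$. We stop the integration at $2y_1$, where $\mathcal F$ is at most $Cm$ times the flux. Equation (A2) with $b=y_1$ then shows that $Y_\pm(0)$ and $\tilde Y_\pm(0)$ agree to any prescribed power of $1/m$.

The diagonal Green function built from $\tilde w_\pm$ is that of the model divided by $\sqrt m\,\zeta'$. By Eq. (A3), $\lambda+m^2U=m\zeta'^2(2\hat\alpha-z^2)+O(1)$, and this may be differentiated. Therefore

$$
\begin{aligned}
G-G_0&=\frac{\mathcal R(z^2,\hat\alpha)}{\sqrt m\,\zeta'}+O(E^{-3/2}),\\
\partial_y(G-G_0)&=-\frac{\zeta''}{\sqrt m\,\zeta'^2}\,\mathcal R+2z\,\partial_Z\mathcal R+O(E^{-3/2}).
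\end{aligned}\tag{A5}
$$

In the imaginary part, the error is $O(m^{-N})$.

On $\Gamma$ we have $|\kappa-\kappa_0|\le C|\sigma|^{3/2}$, $|T|\le C|\sigma|$ and $|T-\sigma/2|\le C|\sigma|^3$. For small $Z/\alpha$, Eq. (3.4) therefore gives

$$
|\partial_Z^j\partial_\alpha^i\mathcal R|\le C\alpha^{-5/2-i-j}.
$$

Here $z^2/\alpha=O(h)$. Inserting Eq. (A4) into Eq. (A5) costs $O(m^{-1/2}\alpha^{-5/2}h)=O(E^{-3/2})$, and gives the first two lines of Eq. (3.7).

For the third line, deform $\Gamma$ into the segment $[0,-i]$ followed by the ray $-i+\Gamma$. The segment contributes a real number, so ${\rm Im}\,\mathcal R$ and its derivatives are $O(e^{-c\alpha})$. The error in ${\rm Im}\,G$ is then $O(m^{-3/2}e^{-c\alpha/2})+O(m^{-N})$, which is within the stated bound.

## Appendix B: Angular Green Function

Let $|\arg\mu|\le3\pi/4$ and $L=|\mu|+m$. The potential of $H_m$ is nonnegative and $H_m\ge m/\sqrt2$. Hence

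$$
|(f,(H_m+\mu)f)|\ge c\,(\|f'\|^2+L\|f\|^2)\ge c\sqrt L\,\sup|f|^2 .
$$

We follow Combes and Thomas [17] and conjugate the operator by $e^{\nu|x-x'|}$. This adds terms of size $O(\nu\|f\|\|f'\|+\nu^2\|f\|^2)$, so the inequality survives when $\nu$ is a small multiple of $\sqrt L$. Applied to the kernel $u(x,x')$ of $(H_m+\mu)^{-1}$, it gives

$$
|u(x,x')|\le CL^{-1/2}e^{-c\sqrt L\,|x-x'|}, \tag{B1}
$$

together with a weighted $L^2$ bound on $\partial_xu$. The oscillator kernel $u^0$ obeys the same bounds. Equation (B1) contains the first estimate of Eq. (4.1).

On $|x|\le1$, the potentials of the two operators differ by $V-V^0=O(x^2+m^2x^4)$. Let $\chi$ be a cutoff supported in this interval and equal to $1$ for $|x|\le3/4$. Applying $H_m+\mu$ to $\chi u^0(x,0)$ and pairing with $u(x,0)$, we find

$$
\gamma^0_m-\gamma_m=\int u\left[\chi(V-V^0)u^0-2\chi'\partial_xu^0-\chi''u^0\right]dx .
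$$

The terms with derivatives of $\chi$ are $O(e^{-c\sqrt L})$. The first term is at most $CL^{-1}(L^{-3/2}+m^2L^{-5/2})\le CL^{-3/2}$. This proves the second estimate of Eq. (4.1).

At fixed $m$, the same identity can be used with the free kernel in place of $u^0$ and with $u(x,x')$ in place of $u(x,0)$. It gives

$$
u(x',0)=\frac{e^{-\sqrt\mu|x'|}}{2\sqrt\mu}+O(|\mu|^{-3/2})
$$

for large $|\mu|$, uniformly in $|x'|\le1/2$. Finally, Eq. (B1) bounds $\sum_jS_j(x)^2/(\lambda_j+1)$ uniformly in $x$. By the Cauchy–Schwarz inequality, any series $\sum_jS_j(x)S_j(0)\,O(\lambda_j^{-3/2})$ then converges uniformly. These are the facts used in Sec. II to take the limit $x\to0$.

## References

[1] H. Nakano, Y. Mino and M. Sasaki, arXiv:gr-qc/0104012.

[2] W. Hikida, S. Jhingan, H. Nakano, N. Sago, M. Sasaki and T. Tanaka, arXiv:gr-qc/0410115.

[3] D. Bini, G. G. Carvalho and A. Geralico, arXiv:1610.02235, Eqs. (3.16) and (4.6).

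[4] L. M. Diaz-Rivera, E. Messaritaki, B. F. Whiting and S. Detweiler, arXiv:gr-qc/0410011.

[5] N. Warburton and L. Barack, arXiv:1003.1860.

[6] G. Compère, K. Fransen, T. Hertog and Y. Liu, arXiv:1910.02081.

[7] S. Akcay, L. Barack, T. Damour and N. Sago, arXiv:1209.0964.

[8] C. W. Misner et al., Phys. Rev. Lett. **28**, 998 (1972); R. A. Breuer, P. L. Chrzanowski, H. G. Hughes and C. W. Misner, Phys. Rev. D **8**, 4309 (1973); P. L. Chrzanowski and C. W. Misner, Phys. Rev. D **10**, 1701 (1974).

[9] D. Trestini, R. Gonzo and B. Leather, arXiv:2610.20708.

[10] E. Barausse, arXiv:2610.12082.

[11] S. Detweiler and B. F. Whiting, Phys. Rev. D **67**, 024025 (2003).

[12] A. Heffernan, A. Ottewill and B. Wardell, arXiv:1204.0794 and arXiv:1211.6446.

[13] L. Barack, D. A. Golbourn and N. Sago, Phys. Rev. D **76**, 124036 (2007).

[14] M. Casals, S. R. Dolan, A. C. Ottewill and B. Wardell, Phys. Rev. D **79**, 124043 (2009); A. I. Harte and T. D. Drivas, arXiv:1202.0540.

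[15] S. C. Miller and R. H. Good, Phys. Rev. **91**, 174 (1953); F. W. J. Olver, Phil. Trans. R. Soc. A **278**, 137 (1975).

[16] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974), Chaps. 6 and 10.

[17] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).
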